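\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Strong symplectic cobordisms between tight contact 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the partial order that strong symplectic cobordisms define on contact $3$-manifolds. Its greatest class consists of the strongly fillable manifolds, and its least class contains all manifolds that are overtwisted or have planar torsion. We prove that between these two classes it contains the direct sum of infinitely many copies of $\Z$ with the product order. In particular, it is infinite, it is not totally ordered, and it contains every finite partially ordered set. For a family of connected sums of small Seifert fibered spaces, we determine exactly which pairs are joined by a cobordism. We also realize every finite partially ordered set by tight contact structures on hyperbolic $3$-manifolds.
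\end{abstract}

\maketitle

\section{Introduction}

Symplectic cobordisms give a way of comparing contact $3$-manifolds. For exact cobordisms, the algebraic torsion of Latschev and Wendl \cite{LW} distinguishes infinitely many levels. Strong cobordisms are far more flexible; see \cite{EH}, \cite{Ga} and \cite{W}. This paper concerns the order defined by strong cobordisms, and especially the part of it that lies strictly between the overtwisted manifolds and the fillable ones.

Our contact manifolds are closed, connected, positive and cooriented. A \emph{strong cobordism} from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$ is a compact symplectic $4$-manifold $V$, not necessarily connected, with $\partial V=Y_+\sqcup -Y_-$ and with a Liouville vector field near the boundary which points inward along $Y_-$, points outward along $Y_+$, and induces $\xi_\pm$. If one exists, we write $(Y_-,\xi_-)\preccurlyeq (Y_+,\xi_+)$. Call two contact manifolds equivalent if there are strong cobordisms between them in both directions. Let $\C$ denote the partially ordered set of equivalence classes.

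By the work of Etnyre and Honda \cite{EH}, the strongly fillable manifolds form the greatest element of $\C$, and the overtwisted manifolds belong to the least element. Wendl \cite{W}, extending a construction of Gay \cite{Ga} for Giroux torsion, showed that every manifold with planar torsion also belongs to the least element. Thus the examples that give the infinite hierarchy of \cite{LW} all become equivalent in $\C$. The question of what lies between the two extreme classes goes back to \cite{W}. There is at least one more class: the contact invariant is natural under strong cobordisms by a theorem of Echeverria \cite{Ec}, and Lisca and Stipsicz \cite{LS1} found nonfillable contact structures with nonzero invariant. As far as we know, it has not been decided whether $\C$ is finite, or whether it is totally ordered. We show that it is neither.

Let $p$ be an odd prime. In the standard contact $S^3$, take a linear chain of Legendrian unknots
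$$U,\ \Lambda,\ U_1,\ \ldots,\ U_{p-1},$$
in which consecutive components form Hopf links. Let $\tb(U)=1-p$ and $\rot(U)=1$, and let all the other components have $\tb=-1$ and $\rot=0$. Legendrian surgery on $U,U_1,\ldots,U_{p-1}$ gives a connected sum of two tight lens spaces, which we denote by $(Y_{p,0},\xi_{p,0})$. For $n\ne0$, define $(Y_{p,n},\xi_{p,n})$ by performing in addition a surgery on each of $|n|$ Legendrian push-offs of $\Lambda$. These are Legendrian surgeries if $n>0$ and contact $(+1)$-surgeries if $n<0$.

For $j\in\Z$, put
$$(A_{p,j},\alpha_{p,j})=\begin{cases}(Y_{p,\,pj+1},\ \xi_{p,\,pj+1}) & \text{if } j>0,\\ (S^3,\xi_{\mathrm{st}}) & \text{if } j=0,\\ (Y_{p,\,pj-1},\ \xi_{p,\,pj-1}) & \text{if } j<0.\end{cases}$$
Let $\G$ be the set of finitely supported functions from the set of odd primes to $\Z$. We write $f\le g$ if $f(p)\le g(p)$ for all $p$. For $f\in\G$, let $(Y_f,\xi_f)$ be the contact connected sum of the manifolds $(A_{p,f(p)},\alpha_{p,f(p)})$.

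\begin{theorem}\label{main}
Let $f,g\in\G$. There is a connected strong cobordism from $(Y_f,\xi_f)$ to $(Y_g,\xi_g)$ if and only if $f\le g$. Every $\xi_f$ is tight, and $\xi_f$ is strongly fillable if and only if $f\ge0$.
\end{theorem}

\begin{remark}
For $j<0$, the manifold $A_{p,j}$ is a small Seifert fibered space. Theorem~\ref{main} implies that, for $i,j<0$, we have $(A_{p,i},\alpha_{p,i})\preccurlyeq(A_{q,j},\alpha_{q,j})$ if and only if $p=q$ and $i\le j$. So small Seifert fibered spaces already give infinite chains and infinite antichains in $\C$.
\end{remark}

\begin{remark}
The tight contact structures on these Seifert fibered spaces, and their fillability, have been determined by Matkovi\v{c} \cite{M1,M2}; see \cite{GLS} for earlier examples of the same kind. We do not use these classifications. The new content of Theorem~\ref{main} is the determination of the cobordisms.
\end{remark}

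\begin{theorem}\label{poset}
The partially ordered set $\C$ contains a copy of $\bigoplus_{k=1}^{\infty}\Z$ with the product order. In particular, it contains every finite partially ordered set, an infinite antichain, and a chain of order type $\Z$.
\end{theorem}

Reducible manifolds are not needed to realize finite partially ordered sets.

\begin{theorem}\label{hyperbolic}
Let $P$ be a countable partially ordered set in which each element has only finitely many elements above it. Then there are closed hyperbolic $3$-manifolds $H_x$, $x\in P$, with tight contact structures $\eta_x$ that are not strongly fillable, such that $(H_x,\eta_x)\preccurlyeq(H_y,\eta_y)$ if and only if $x\le y$.
\end{theorem}

The method comes from the paper \cite{DL} of Ding and Li. They consider a sequence of contact torus bundles, each obtained from the previous one by Legendrian surgery on a parallel copy of one curve. To a hypothetical filling they attach the surgery handles and a cap, and they arrive in a closed $4$-manifold of known topology. Each handle adds a negative direction to the intersection form, and eventually there are more of these than the closed manifold has room for.

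We run such a count on cobordisms instead of fillings, which requires two changes. First, the concave end may have no symplectic filling. We close it smoothly with a rational homology ball and use Donaldson's theorem to identify the resulting intersection form. Second, blowing up makes $b_2^-$ arbitrarily large. We therefore count only the negative directions along which a first Chern class has denominator $p$. The counts for different primes do not interfere with each other. For earlier uses of Donaldson's theorem to obstruct fillings of Seifert fibered spaces, see \cite{LL} and the references there. Our way of combining it with correction terms follows Greene \cite{Gr}.

Section 2 collects the results that we quote. Section 3 treats the manifolds $(Y_{p,n},\xi_{p,n})$. In Section 4 we carry out the count and prove Theorems~\ref{main} and~\ref{poset}. Theorem~\ref{hyperbolic} is proved in Section 5.

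\section{Preliminaries}

\subsection{Legendrian surgery and capping off}
The trace of a Legendrian surgery is a connected strong cobordism. A contact $(+1)$-surgery is cancelled by Legendrian surgery on a push-off \cite{DG}. Hence, if $(Y',\xi')$ is obtained from $(Y,\xi)$ by contact $(+1)$-surgeries, there is a connected strong cobordism from $(Y',\xi')$ to $(Y,\xi)$. Strong cobordisms can be composed after rescaling.

\begin{lemma}\label{capping}
Let $(Z,\zeta)$ be a contact rational homology sphere, and let $(L,\eta)$ be a connected sum of tight lens spaces. Then there is a connected strong cobordism from $(Z\#L,\zeta\#\eta)$ to $(Z,\zeta)$.
\end{lemma}

\begin{proof}
By \cite{S}, $\eta$ is supported by an open book with planar page. Its boundary connected sum with an open book for $\zeta$ supports $\zeta\#\eta$. Capping off all the boundary components of the planar page that were not used in the sum gives back the open book for $\zeta$.

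By \cite{GS} and \cite{W}, when some but not all boundary components of a page are capped off, the resulting $2$-handle cobordism has a symplectic form for which the original contact manifold is strongly concave and the new one is weakly convex. Since $H^2(Z;\mathbb{R})=0$, the form is exact near $Z$. By \cite[Proposition 4.1]{El}, it can be modified in a collar so that this end becomes strongly convex.
\end{proof}

\subsection{$b_2^+$ of a strong cobordism}
Floer homology is taken with coefficients in $\Z_2$. An L-space is a rational homology sphere $Y$ with $\dim\HF(Y)=|H_1(Y;\Z)|$. We denote the Ozsv\'ath--Szab\'o contact invariant \cite{OS3} by $\hat c(\xi)\in\HF(-Y)$. If it is nonzero, then $\xi$ is tight. It is nonzero for Stein fillable structures, it remains nonzero after Legendrian surgery, and it is multiplicative under connected sum.

The next lemma is a direct consequence of Echeverria's theorem.

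\begin{lemma}\label{b2plus}
Let $V$ be a connected strong cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$. If $Y_-$ and $Y_+$ are L-spaces and $\hat c(\xi_-)\neq0$, then $b_2^+(V)=0$.
\end{lemma}

\begin{proof}
For an L-space, the map $\HF\to HF^+$ is injective, so $c^+(\xi_-)\ne0$. The group $HF^+$ is isomorphic to the ``to'' version of monopole Floer homology, by an isomorphism which identifies the contact invariants \cite{CGH,Ta}. Thus the monopole contact invariant $\mathbf{c}(\xi_-)$ is nonzero. By \cite[Theorem 1]{Ec}, the map induced by $V$ with its canonical spin$^c$ structure, regarded as a cobordism from $-Y_+$ to $-Y_-$, sends $\mathbf{c}(\xi_+)$ to $\mathbf{c}(\xi_-)$.

Since $Y_+$ is an L-space, $\mathbf{c}(\xi_+)$ lies in the image of $\overline{HM}(-Y_+)$. If $b_2^+(V)>0$, then the map induced by $V$ on $\overline{HM}$ is zero \cite[Section 27.2]{KM}. This would give $\mathbf{c}(\xi_-)=0$.
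\end{proof}

\subsection{Negative definite $4$-manifolds}
Let $X$ be a compact connected oriented smooth $4$-manifold whose boundary is a union of rational homology spheres, possibly empty. If $b_2^+(X)=0$, then $X$ is negative definite. The \emph{lattice} of $X$ is then $H_2(X;\Z)/\mathrm{Tor}$ with the negative of the intersection form, so that it is positive definite. We write $\Z^N$ for the standard lattice with orthonormal basis $e_1,\ldots,e_N$. Note that $b_2^+$ and $b_2^-$ are additive when $4$-manifolds are glued along rational homology spheres.

\begin{theorem}\label{definite}
Let $X$ be as above, with $b_2^+(X)=0$.
\begin{enumerate}
\item \emph{(Donaldson \cite{D})} If $X$ is closed, then its lattice is isomorphic to $\Z^N$.
\item \emph{(Ozsv\'ath--Szab\'o \cite{OS1})} If $\partial X$ is connected, then every spin$^c$ structure $\s$ on $X$ satisfies
$$c_1(\s)^2+b_2(X)\le 4d(\partial X,\s|_{\partial X}),$$
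where $d$ is the correction term.
\item \emph{(Ozsv\'ath--Szab\'o \cite{OS2})} Suppose that $X$ is a plumbing of spheres along a tree, and that at most one vertex has valence greater than the absolute value of its weight. Then every spin$^c$ structure on $\partial X$ has an extension for which equality holds in \emph{(2)}.
\end{enumerate}
\end{theorem}

\section{Contact Seifert fibered spaces}

Throughout this section, $p$ is a fixed odd prime.

\subsection{The manifolds $Y_{p,n}$}
Let $E$ be the exterior of $\Lambda$ in $Y_{p,0}$. Let $\mu,\lambda\subset\partial E$ be the meridian and the contact longitude of $\Lambda$. The surgeries on the push-offs of $\Lambda$ amount to a single contact $(-1/n)$-surgery on $\Lambda$ \cite{DG}. So $Y_{p,n}$ is the Dehn filling $E(\mu-n\lambda)$, and for $n\neq 0$ the smooth surgery coefficient on $\Lambda$ is $-1-1/n$. The filling $E(\lambda)$ is the surgery on a linear chain with framings $(-p,-1,-2,\ldots,-2)$, where $-2$ occurs $p-1$ times. After $p$ blow-downs we see that $E(\lambda)=S^1\times S^2$.

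Orient the chain so that consecutive components have linking number $1$. Let $m,m_1,\ldots,m_{p-1}$ be the meridians of $U,U_1,\ldots,U_{p-1}$. The surgery relations in $H_1(E;\Z)$ give
$$\mu=pm=pm_{p-1},\qquad m_i=(p-i)m_{p-1},\qquad \lambda=m+m_1-\mu=m-m_{p-1}.$$
Hence $H_1(E;\Z)\cong\Z\oplus\Z_p$, with the two summands generated by $m$ and $\lambda$, and
\begin{equation}\label{H1}
H_1(Y_{p,n};\Z)=\langle\, m,\lambda \mid p\lambda=0,\ pm=n\lambda\,\rangle .
\end{equation}

The slopes $\lambda$ and $\mu-n\lambda$ have distance one. So there is a cobordism from $S^1\times S^2$ to $Y_{p,n}$ consisting of one $2$-handle, attached along the core of the filling solid torus of $E(\lambda)$. Let $B_{p,n}$ be the union of $S^1\times B^3$ and this cobordism.

\begin{lemma}\label{topology}
The following hold for every $n\in\Z$.
\begin{enumerate}
\item The group $H^2(Y_{p,n};\Z)$ has order $p^2$. If $p\nmid n$, it is generated by $c_1(\xi_{p,n})$.
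\item $B_{p,n}$ is a rational homology ball, and $c_1(\xi_{p,n})$ does not extend over it.
\item $Y_{p,-n}$ is orientation-preserving diffeomorphic to $-Y_{p,n}$, and $Y_{p,n}$ is an L-space.
\end{enumerate}
\end{lemma}

\begin{proof}
The Poincar\'e dual of the first Chern class of a contact structure given by a contact $(\pm1)$-surgery diagram is the sum of the meridians, weighted by the rotation numbers \cite{DGS}. Thus $c_1(\xi_{p,n})$ is dual to $\pm m$, and (1) follows from \eqref{H1}.

The group $H_1(E(\lambda);\Z)\cong\Z$ is generated by $m$, and the attaching circle of the $2$-handle is homologous to $\pm\mu=\pm pm$. Therefore $B_{p,n}$ is a rational homology ball, and $m$ generates $H_1(B_{p,n};\Z)\cong\Z_p$. A class in $H^2(Y_{p,n};\Z)$ extends over $B_{p,n}$ exactly when its Poincar\'e dual vanishes in $H_1(B_{p,n};\Z)$. This proves (2).

Statement (3) is clear for $Y_{p,0}=L(p,1)\#L(p,p-1)$, so let $n\ne0$. Write $M(e;r_1,r_2,r_3)$ for the surgery on an unknot with coefficient $e$ and on three of its meridians with coefficients $-1/r_i$. Slam-dunks give
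$$Y_{p,n}=M\Big(-1;\frac1p,\frac{p-1}p,-\frac1n\Big).$$
Hence
$$-Y_{p,n}=M\Big(1;-\frac1p,-\frac{p-1}p,\frac1n\Big)=M\Big(-1;\frac{p-1}p,\frac1p,\frac1n\Big)=Y_{p,-n}.$$
The manifolds $Y_{p,\pm1}$ are lens spaces. For $n\le-2$, all three invariants $r_i$ of $Y_{p,n}$ lie in $(0,1)$, and two of them add up to $1$. A manifold $M(-1;r_1,r_2,r_3)$ with $1>r_1\ge r_2\ge r_3>0$ and $r_1+r_2\ge1$ has no transverse foliation and is an L-space \cite{LS3}. The case $n\ge2$ follows by reversing the orientation.
\end{proof}

\subsection{The contact invariant of $\xi_{p,n}$}

\begin{lemma}\label{nonzero}
For every $n\in\Z$, we have $\hat c(\xi_{p,n})\ne0$.
\end{lemma}

\begin{proof}
If $n\ge0$, then $\xi_{p,n}$ is Stein fillable. Suppose that $n\le0$ and $\hat c(\xi_{p,n})\neq0$. The structure $\xi_{p,n-1}$ is obtained from $\xi_{p,n}$ by contact $(+1)$-surgery on a further push-off of $\Lambda$. This knot has exterior $E$ and contact framing $\lambda$. As in \cite{LS1}, the surgery exact triangle gives an exact sequence
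$$\HF(-E(\lambda))\stackrel{G}{\longrightarrow}\HF(-Y_{p,n})\stackrel{F}{\longrightarrow}\HF(-Y_{p,n-1}),$$
in which $F(\hat c(\xi_{p,n}))=\hat c(\xi_{p,n-1})$.

Up to orientation, the map $G$ is induced by the $2$-handle cobordism used to define $B_{p,n}$. The group $\HF(S^1\times S^2)$ is supported in the torsion spin$^c$ structure, which extends over $S^1\times B^3$. So the image of $G$ is supported in spin$^c$ structures that extend over $B_{p,n}$. On the other hand, $\hat c(\xi_{p,n})$ is nonzero and lies in the summand of the spin$^c$ structure of $\xi_{p,n}$, which does not extend by Lemma~\ref{topology}(2). Hence $\hat c(\xi_{p,n})\notin\mathrm{im}\,G=\ker F$, and $\hat c(\xi_{p,n-1})\neq0$. The lemma follows by induction.
\end{proof}

\subsection{A cap for $Y_{p,-n}$}
Let $n\ge1$. The negative continued fraction expansion of $1+1/n$ consists of $n$ twos. So $Y_{p,n}$ bounds the plumbing $C_{p,n}$ along the following tree. There is a linear chain of vertices $v_1,\ldots,v_{p+n-1}$ of weight $-2$, and there is one more vertex $w$, of weight $-p$, which is joined to $v_p$. By Lemma~\ref{topology}(3), $C_{p,n}$ can serve as a smooth cap for $Y_{p,-n}$.

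With suitable orientations of the spheres, the formulas
\begin{equation}\label{standard}
v_i=e_i-e_{i+1},\qquad w=e_1+\cdots+e_p
\end{equation}
identify the lattice of $C_{p,n}$ with a sublattice of full rank in $\Z^{p+n}$. In particular, $C_{p,n}$ is negative definite.

\begin{lemma}\label{rigid}
If $n>p$, then every isometric embedding of the lattice of $C_{p,n}$ in $\Z^N$ is given by \eqref{standard}, after permuting the basis vectors and changing their signs.
\end{lemma}

\begin{proof}
The vectors $v_i$ have norm $2$ and form a chain of length greater than three. So we can arrange that $v_i=e_i-e_{i+1}$ for all $i$. We have $w\cdot v_p=1$, and $w\cdot v_i=0$ for $i\ne p$. Hence there is an integer $a$ such that $w$ has coefficient $a+1$ on each of $e_1,\ldots,e_p$, and coefficient $a$ on each of $e_{p+1},\ldots,e_{p+n}$. Since $|w|^2=p<n$, we must have $a=0$. Then $|w|^2=p$ forces all the remaining coefficients to vanish.
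\end{proof}

\begin{lemma}\label{dbound}
If $n\ge1$, then every spin$^c$ structure $\ttt$ on $Y_{p,n}$ satisfies
$$4d(Y_{p,n},\ttt)\le(p+n)\Big(1-\frac1{p^2}\Big).$$
\end{lemma}

\begin{proof}
Only the vertex $v_p$ can have valence greater than the absolute value of its weight. By Theorem~\ref{definite}(3) and \eqref{standard}, we have $4d(Y_{p,n},\ttt)=p+n-|K|^2$ for some vector $K=(K_1,\ldots,K_{p+n})\in\Q^{p+n}$ such that each $K\cdot v_i$ is an even integer and $K\cdot w$ is an odd integer. The first condition says that all the $K_i$ are congruent modulo $2\Z$. The second then says that each $pK_i$ is an odd integer. So $|K_i|\ge 1/p$ for all $i$.
\end{proof}

\section{Cobordisms between connected sums}

\subsection{Counting negative directions}
By Lemma~\ref{topology}, each $A_{p,j}$ is an L-space which bounds a rational homology ball, and $-A_{p,j}=A_{p,-j}$. Moreover, $H^2(A_{p,j};\Z)$ is a $p$-group generated by $c_1(\alpha_{p,j})$. The obstruction that we need is a statement about smooth $4$-manifolds.

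\begin{proposition}\label{count}
Let $W$ be a compact connected oriented smooth $4$-manifold with $b_2^+(W)=0$ and $\partial W=A_{p,i}\sqcup A_{p,j}$. Suppose that each of the two restriction maps
$$H^2(W;\Z)\to H^2(A_{p,i};\Z),\qquad H^2(W;\Z)\to H^2(A_{p,j};\Z)$$
is surjective. Then $i+j\ge0$.
\end{proposition}

\begin{proof}
Suppose that $i+j<0$. We may assume that $i\le j$, so that $i<0$.

We first reduce to the case $j\geq0$. If $j<0$, then $A_{p,j}=-\partial C'$, where $C'=C_{p,\,p|j|+1}$. Glue $C'$ to this boundary component and remove an open ball. The result still has $b_2^+=0$, and its boundary is $A_{p,i}\sqcup S^3$. Since $C'$ is simply connected, every class in $H^2(\partial C';\Z)$ extends over $C'$. So the restriction map to $A_{p,i}$ is still surjective. Thus we may assume that $0\le j<|i|$.

Put $n=p|i|+1$ and $C=C_{p,n}$. Then $n>p$ and $A_{p,i}=-\partial C$. Let $X_0=W\cup C$. This is a negative definite manifold with boundary $A_{p,j}$. Let $X$ be the closed manifold obtained by gluing a rational homology ball to $X_0$. By Theorem~\ref{definite}(1), the lattice of $X$ is $\Z^N$, where $N=b_2(X)=b_2(X_0)$. By Lemma~\ref{rigid}, we may assume that the lattice of $C$ lies in $\Z^N$ as in \eqref{standard}.

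We identify $H_2(X_0;\Q)=H_2(X;\Q)=\Q^N$. For a spin$^c$ structure $\s$ on $X_0$, define $K(\s)\in\Q^N$ by
$$K(\s)\cdot x=\langle c_1(\s),x\rangle\quad\text{for all } x\in H_2(X_0;\Q).$$
Then $c_1(\s)^2=-|K(\s)|^2$.

Since $p$ is odd, there is a spin$^c$ structure on $C$ whose first Chern class takes the value $0$ on each $v_k$ and the value $1$ on $w$. The manifold $W$ admits a spin$^c$ structure, and $H^2(W;\Z)\to H^2(A_{p,i};\Z)$ is surjective. Hence every spin$^c$ structure on $A_{p,i}$ extends over $W$. So the chosen structure on $C$ extends to a spin$^c$ structure $\s$ on $X_0$. By \eqref{standard}, the first $p+n$ coordinates of $K(\s)$ are all equal to $1/p$.

For each $k$, the function $x\mapsto e_k\cdot x$ is given by a class in $H^2(X;\Z)$. Twisting $\s$ by the restriction of this class to $X_0$ adds $2e_k$ to $K(\s)$. We can therefore arrange that all the other coordinates of $K(\s)$ lie in $[-1,1]$. Theorem~\ref{definite}(2) now gives
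\begin{equation}\label{lower}
4d(A_{p,j},\s|_{A_{p,j}})\ \ge\ N-|K(\s)|^2\ \ge\ (p+n)\Big(1-\frac1{p^2}\Big).
\end{equation}
If $j=0$, then the left side of \eqref{lower} is zero, which is a contradiction. If $j>0$, then by Lemma~\ref{dbound} it is at most $(p+pj+1)(1-1/p^2)$. This contradicts \eqref{lower}, because $pj+1<n$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Connected sums of L-spaces are L-spaces, so every $Y_f$ is an L-space. By Lemma~\ref{nonzero} and multiplicativity, $\hat c(\xi_f)\ne0$. In particular, $\xi_f$ is tight.

Suppose that $f\le g$. We construct a connected cobordism by changing one summand at a time. Let $(Z,\zeta)$ be the connected sum of the summands that are not being changed. If $n<n'$, then $(Y_{p,n'},\xi_{p,n'})$ is obtained from $(Y_{p,n},\xi_{p,n})$ by Legendrian surgery on push-offs of $\Lambda$. This gives a connected strong cobordism from $Z\#Y_{p,n}$ to $Z\#Y_{p,n'}$. It remains to pass through the value $j=0$. For $j<0$, Legendrian surgery gives a cobordism from $Z\#A_{p,j}$ to $Z\#Y_{p,0}$, and Lemma~\ref{capping} gives one from $Z\#Y_{p,0}$ to $Z$. For $j>0$, the manifold $Z\#A_{p,j}$ is obtained from $Z$ by Legendrian surgery. Composing finitely many of these cobordisms, we get a connected strong cobordism from $(Y_f,\xi_f)$ to $(Y_g,\xi_g)$.

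Conversely, suppose that $V$ is a connected strong cobordism from $(Y_f,\xi_f)$ to $(Y_g,\xi_g)$. By Lemma~\ref{b2plus}, $b_2^+(V)=0$. Fix an odd prime $p$, and write the two components of $\partial V$ as
$$Y_g=A_{p,g(p)}\#Z_+,\qquad -Y_f=A_{p,-f(p)}\#Z_-.$$
The manifolds $Z_\pm$ bound rational homology balls, and the integer
$$t=|H_1(Z_+;\Z)|\cdot|H_1(Z_-;\Z)|$$
is prime to $p$. Attach $3$-handles to $V$ along the two connected sum spheres, and fill the new boundary components $Z_\pm$ with rational homology balls. We obtain a connected $4$-manifold $W$ with
$$\partial W=A_{p,g(p)}\sqcup A_{p,-f(p)}.$$
The attaching spheres are null-homologous, so the $3$-handles do not change the intersection form. Thus $b_2^+(W)=0$.

The class $c_1(V)$ restricts to $c_1(\xi_f)$ and $c_1(\xi_g)$ on the two ends of $V$. It vanishes on the attaching spheres, so it extends over the $3$-handles. The multiple $t\,c_1(V)$ restricts to zero on $Z_\pm$, so it extends to a class in $H^2(W;\Z)$. Since $t$ is prime to $p$, Lemma~\ref{topology}(1) shows that this class restricts to a generator of the second cohomology of each component of $\partial W$. By Proposition~\ref{count}, $g(p)-f(p)\ge0$. As $p$ was arbitrary, $f\le g$.

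Finally, if $f\ge0$, then $\xi_f$ is Stein fillable by construction. If $\xi_f$ has a strong filling, we may take the filling to be connected. Removing a Darboux ball gives a connected strong cobordism from $(S^3,\xi_{\mathrm{st}})$ to $(Y_f,\xi_f)$. The standard sphere corresponds to the zero function in $\G$, so $f\ge0$. This completes the proof of Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{poset}}
Suppose that $g$ takes a negative value. Then $\xi_g$ is not strongly fillable. So in any strong cobordism from $(Y_f,\xi_f)$ to $(Y_g,\xi_g)$, the component containing the convex end also contains the concave end. By Theorem~\ref{main},
\begin{equation}\label{order}
(Y_f,\xi_f)\preccurlyeq(Y_g,\xi_g)\iff f\le g,\qquad\text{provided that } g\not\ge0.
\end{equation}
Hence $f\mapsto(Y_f,\xi_f)$ induces an order embedding of $\{f\in\G: f(3)=-1\}$ in $\C$. This set is order isomorphic to $\bigoplus_{k=1}^\infty\Z$.

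The standard basis vectors of the direct sum form an infinite antichain, and the multiples of one of them form a chain of type $\Z$. A finite partially ordered set $P$ embeds in $\Z^P$ by sending $x$ to the indicator function of $\{y\in P:y\le x\}$. This proves Theorem~\ref{poset}.

\begin{remark}
All intervals in $\G$ are finite. We do not know whether $\C$ contains a densely ordered chain.
\end{remark}

\section{Hyperbolic contact manifolds}

To prove Theorem~\ref{hyperbolic}, we place a hyperbolic contact manifold between two members of the family $(Y_f,\xi_f)$.

We use Kawauchi's theorem on almost identical imitations \cite{K}, in the following form. If $L$ is a link in a closed connected oriented $3$-manifold $Z$, then there is a link $L^*\subset Z$ with hyperbolic exterior, whose components correspond to those of $L$, with the following property. After any pair of corresponding components is deleted, the pairs $(Z,L^*)$ and $(Z,L)$ become diffeomorphic.

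Apply this to the split union of a knot $J$ and an unknot. It shows that for every knot $J\subset Z$ there is a knot $K\subset Z\setminus J$, bounding a disk in $Z$, such that $J\cup K$ has hyperbolic exterior.

\begin{lemma}\label{sandwich}
Let $g\in\G$, and let $p$ be an odd prime with $g(p)=-1$. Then there are an integer $j\ge1$ and a closed hyperbolic $3$-manifold $H$ with a tight contact structure $\eta$ such that
$$(Y_f,\xi_f)\preccurlyeq(H,\eta)\preccurlyeq(Y_g,\xi_g),$$
where $f(p)=-j$ and $f(q)=g(q)$ for $q\ne p$.
\end{lemma}

\begin{proof}
Let $J\subset Y_g$ be a further Legendrian push-off of $\Lambda$ in the summand $A_{p,-1}=Y_{p,-p-1}$. Choose $K$ as above, and make it Legendrian in the complement of a standard neighborhood of $J$. Let $(H,\eta)$ be obtained from $(Y_g,\xi_g)$ by Legendrian surgery on $K$ and by contact $(+1)$-surgeries on $p(j-1)$ push-offs of $J$.

The manifold $H$ is a Dehn filling of the exterior of $J\cup K$. Different values of $j$ give different slopes on $J$, and stabilizing $K$ repeatedly gives infinitely many slopes on $K$. By Thurston's hyperbolic Dehn surgery theorem \cite{Th}, we can choose $j$ and the number of stabilizations so that $H$ is hyperbolic.

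The $(+1)$-surgeries alone turn $Y_{p,-p-1}$ into $Y_{p,-pj-1}=A_{p,-j}$. Therefore $(H,\eta)$ is obtained from $(Y_f,\xi_f)$ by Legendrian surgery on $K$. This gives the first cobordism. It also gives $\hat c(\eta)\neq0$, so $\eta$ is tight.

Cancelling the $(+1)$-surgeries gives a strong cobordism from $(H,\eta)$ to the result of Legendrian surgery on $K\subset(Y_g,\xi_g)$. The knot $K$ is topologically trivial in $Y_g$, and $\xi_g$ is tight. By \cite{EF}, $K$ is Legendrian isotopic to an unknot in a Darboux ball. So this surgery yields the connected sum of $(Y_g,\xi_g)$ and a tight lens space. Composing with the cobordism of Lemma~\ref{capping} gives the second cobordism.
\end{proof}

Now let $P$ be as in Theorem~\ref{hyperbolic}, and choose distinct odd primes $p_x$, $x\in P$. We define integers $j_x\ge1$ and contact manifolds $(H_x,\eta_x)$ by induction on the number of elements above $x$. Suppose that $j_z$ has been defined for all $z>x$. Define $g_x\in\G$ by
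$$g_x(p_x)=-1,\qquad g_x(p_z)=-j_z\ \text{ for } z>x,$$
and let $g_x$ be zero at all other primes. Applying Lemma~\ref{sandwich} to $g_x$ and $p_x$, we obtain an integer $j_x$, a function $f_x\in\G$, and a tight hyperbolic contact manifold $(H_x,\eta_x)$ with
$$(Y_{f_x},\xi_{f_x})\preccurlyeq(H_x,\eta_x)\preccurlyeq(Y_{g_x},\xi_{g_x}).$$
Here $f_x(p_z)=-j_z$ for $z\ge x$, and $f_x$ is zero at all other primes. Since $\xi_{g_x}$ is not strongly fillable, neither is $\eta_x$.

If $x<y$, then $g_x\le f_y$. By Theorem~\ref{main},
$$(H_x,\eta_x)\preccurlyeq(Y_{g_x},\xi_{g_x})\preccurlyeq(Y_{f_y},\xi_{f_y})\preccurlyeq(H_y,\eta_y).$$
Conversely, suppose that $(H_x,\eta_x)\preccurlyeq(H_y,\eta_y)$. Then $(Y_{f_x},\xi_{f_x})\preccurlyeq(Y_{g_y},\xi_{g_y})$, and \eqref{order} gives $f_x(p_y)\le g_y(p_y)=-1$. Hence $y\ge x$. This completes the proof of Theorem~\ref{hyperbolic}.

\end{document}
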